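\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{array}
\newcolumntype{C}{>{$}c<{$}}
\newcolumntype{L}{>{$}l<{$}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{remark}{Remark}

\makeatletter\let\c@equation=\c@subsection\makeatother
\renewcommand{\theequation}{\thesubsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\LL}{\mathsf{L}}
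\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Serre}{\mathsf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The Betti numbers of the Vakil--Zinger moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $\CM_{1,n}(r,d)$ be the moduli space of maps of degree $d>0$ from smooth
$n$-pointed curves of genus $1$ to $\PP^r$. Its closure in Kontsevich's space
$\Mbar_{1,n}(r,d)$ is usually singular; Vakil and Zinger \cite{VZ1,VZ2}
resolved it by a smooth proper Deligne--Mumford stack $\Mt_{1,n}(r,d)$. In
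this paper, we determine the Betti and Hodge numbers of $\Mt_{1,n}(r,d)$,
together with the action of the symmetric group $\Sn_n$, for all $n$, $r$ and
$d$. Their generating function is given by Theorem~\ref{main}.

The corresponding problem was solved in genus $0$ by Getzler and
Pandharipande \cite{GP} (see also Manin \cite{Manin}), and for $\Mbar_{1,n}$
by Getzler \cite{semi}. Fontanari \cite{Fontanari} showed that
$\Mt_{1,n}(r,d)$ has no odd cohomology below degree $11$. Kannan and Song
calculated the equivariant topological Euler characteristic of
$\Mbar_{1,n}(r,d)$ in \cite{KS2}, and the Serre characteristic of
$\CM_{1,n}(r,d)$ in \cite{KS3}. The closest work is that of Song \cite{Song},
who finds generators for the homology of the Vakil--Zinger spaces; he records
the calculation of their Poincar\'e polynomials as outstanding, and as the
aim of work in progress with Kannan.

The difficulty comes from maps which contract a subcurve of genus $1$. The
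rational tails of such a map cannot be chosen independently, since their
derivatives must satisfy a linear relation, and the fibre of the resolution
depends on the whole contracted subcurve. We separate the tails by a Fourier
transform over a finite field, and sum over the fibres by solving a linear
functional equation.

One consequence of our calculations is the following.

\begin{theorem*}
Let $r\ge2$ and $d\ge2$. Then $\Mt_{1,n}(r,d)$ has non-zero rational
cohomology in some odd degree if and only if
$$
n+d\ge12 \quad\text{and}\quad 2n+d+r\ge22 .
$$
\end{theorem*}

Thus, for unpointed plane curves, odd cohomology first appears when $d=20$.

\section{Symmetric functions and the counting of points}

Let $\mathsf{K}$ be the Grothendieck group of $\ell$-adic representations of
$\operatorname{Gal}(\overline\Q/\Q)$ unramified at almost all primes. Let
$\LL=\Q_\ell(-1)$, and let $\sS_k$ be the representation associated by
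Deligne \cite{Deligne} to the cusp forms of weight $k$ for
$\operatorname{SL}(2,\Z)$. It is non-zero exactly when $k=12$ or $k\ge16$ is
even. The group $\mathsf{K}$ embeds in $\mathsf{K}\otimes_{\Z[\LL]}\Q(\LL)$,
so we may divide by polynomials in $\LL$. We fix $r\ge1$, and write
$$
[j]=1+\LL+\dots+\LL^{j-1} , \qquad \sP=[r+1] .
$$

Denote by $\Lambda$ the ring of symmetric functions, with the notation $p_k$,
$h_k$, $e_k$ and $s_\lambda$ of \cite{Macdonald}. If $X$ is a moduli space of
objects with $n$ marked points, its Serre characteristic is
$$
\Serre^{\Sn_n}(X) = \sum_i (-1)^i \ch_n H^i_c(X_{\overline\Q},\Q_\ell)
\in \Lambda_n\otimes\mathsf{K} ,
$$
where $\ch_n$ is the Frobenius characteristic. If $X$ is smooth and proper,
then $H^i$ is pure of weight $i$, so $\Serre^{\Sn_n}(X)$ determines the
equivariant Betti numbers of $X$. By the comparison theorem of $p$-adic Hodge
theory \cite{Bogaart}, it also determines the equivariant Hodge numbers.

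By the trace formula \cite{Behrend}, if $q$ is a power of a sufficiently
large prime, the trace of the geometric Frobenius of $\F_q$ on
$\Serre^{\Sn_n}(X)$ equals
\begin{equation} \label{count}
\sum_x \frac{1}{|\Aut(x)|} \prod_s p_{\deg s} .
\end{equation}
Here $x$ runs over the isomorphism classes of objects over $\F_q$ with
unordered marked points, and $s$ runs over the closed points of the marking
of $x$. By Chebotarev's theorem, these traces determine $\Serre^{\Sn_n}(X)$.
We say that a series \emph{counts} a class of objects if its traces are given
by \eqref{count}, summed over all $n$, with an extra factor $t^d$ for a map
of degree $d$. In such counts, $\LL$ and $q$ are interchangeable.

The Adams operation $\psi_k$ sends $p_j$ to $p_{jk}$, $t$ to $t^k$ and $\LL$
to $\LL^k$. If $g$ has no constant term, the plethysm $f\circ g$ is the
result of substituting $\psi_k(g)$ for $p_k$ in $f$. Let
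$\Exp(g)=\exp\bigl(\sum_k\psi_k(g)/k\bigr)$, let $\Log$ be the inverse
operation, and put
$$
(1+g)^a = \Exp\bigl( a\Log(1+g) \bigr) .
$$
We will use three rules of counting.
\begin{enumerate}
\item Suppose that $f$ counts one class of objects, and that $g$, with
coefficients in $\Q(\LL)$, counts a second. Then $f\circ g$ counts objects of
the first class with an object of the second substituted for each marked
point. Indeed, at a closed point of degree $k$ one chooses an object over
$\F_{q^k}$, and these contribute $\psi_k(g)$.
\item If a curve $C$ has $\psi_k(a)$ points over $\F_{q^k}$ for every $k$,
its zeta function is $\Exp(at)$, and its configurations of distinct points
are counted by $\prod_{s\in C}(1+p_{\deg s})=(1+p_1)^a$.
\item Passing to the quotient by a connected algebraic group $G$ divides the
count by $|G(\F_q)|$. This follows from Lang's theorem.
\end{enumerate}

We first apply these rules in genus $0$. Fix $x\in\PP^r(\F_q)$. A
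\emph{branch} is a stable map $f$ of genus $0$ with an additional marked
point, its root, which is sent to $x$. Let $\bb-p_1$ be the series which
counts branches, and let $\bb_0=\bb|_{t=0}$. Put
$$
\mu = \frac{1-\LL t}{1-\LL^{r+1}t} , \qquad
\ba_g = \frac{g\,(1+\bb)^\LL-(1+\bb_0)^\LL}{\LL} ,
$$
where $g$ is one of the series $\mu$, $1-\LL t$ and $1$. The first part of
the next lemma is a form of the recursion of \cite{GP,Manin}.

\begin{lemma} \label{branch}
The series $\bb$ is the unique solution without constant term of
\begin{equation} \label{b}
\mu\,(1+\bb)^\LL = 1+\LL^2\bb-\LL(\LL-1)p_1 .
\end{equation}
Let $\chi$ be a non-trivial additive character of $\F_q$, and let $\xi\in
T^*_x\PP^r$. Consider pairs $(f,\tau)$, where $f$ is a branch of positive
degree and $\tau$ is a tangent vector at its root. Their count, with weights
$\chi(\xi(df(\tau)))$, is $\ba_\mu$ if $\xi=0$, and $\ba_{1-\LL t}$ if
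$\xi\ne0$. The pairs for which $\tau=0$, or for which the component
containing the root is contracted, are counted by $\ba_1$.
\end{lemma}

\begin{proof}
Take $x=[1:0:\dots:0]$, and suppose that $\tau\ne0$. The component containing
the root has a coordinate $z$, unique up to translation, such that the root
is $z=\infty$ and $\tau=\partial/\partial(z^{-1})$. A map of degree $e$ on
this component is a tuple of polynomials $(f_0,\dots,f_r)$ without common
factor, where $f_0$ is monic of degree $e$ and the others have smaller
degree. The vector $df(\tau)$ consists of the coefficients of $z^{e-1}$ in
$f_1,\dots,f_r$; it is unchanged when the tuple is multiplied by a monic
polynomial.

If common factors are allowed, the weighted count of tuples is
$(1-q^{r+1}t)^{-1}$ for $\xi=0$. For $\xi\ne0$ it is $1$, since the character
sum vanishes whenever $e>0$. Monic polynomials are counted by $(1-qt)^{-1}$.
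Hence the weighted count $g$ of maps is $\mu$ in the first case and $1-\LL t$
in the second. For the constant map alone, $g=1$.

Attaching marked points and branches at distinct points of the affine line
gives $g(1+\bb)^\LL$, in which the unstable configurations account for
$1+\LL\bb$. Taking $\xi=0$, and dividing by the group of affine
transformations, we obtain
$$
\LL(\LL-1)(\bb-p_1) = \mu\,(1+\bb)^\LL-1-\LL\bb .
$$
This is \eqref{b}, and it determines $\bb$ by induction on the total degree.
Similarly, the pairs of positive degree with $\tau\ne0$ contribute
$$
\LL^{-1}\bigl( g(1+\bb)^\LL-(1+\bb_0)^\LL-\LL(\bb-\bb_0) \bigr)
= \ba_g-(\bb-\bb_0) ,
$$
and those with $\tau=0$ contribute $\bb-\bb_0$.
\end{proof}

\section{The points of $\Mt_{1,n}(r,d)$}

The \emph{core} of a nodal curve of genus $1$ is its smallest connected
subcurve of arithmetic genus $1$. It is either smooth or a \emph{necklace},
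that is, a cycle of rational curves. A component $v$ outside the core has a
distinguished node, its root, which leads towards the core. The other
component through this node is the \emph{parent} of $v$, and $T_v$ denotes
the tangent line to $v$ at its root.

Let $\fM$ be the smooth Artin stack of $n$-pointed nodal curves of genus $1$
whose components are labelled by non-negative degrees with sum $d$, subject
to the usual stability condition on components of degree $0$. Consider the
curves with a smooth core of degree $0$ having exactly $m$ special points
(nodes and marked points), whose other components all have positive degree.
Let $\Theta_m$ be the closure of this locus. Blow up $\Theta_1$, then the
proper transform of $\Theta_2$, and so on, and call the result
$\widetilde\fM$. The Vakil--Zinger space $\Mt_{1,n}(r,d)$ is the closure of
$\CM_{1,n}(r,d)$ in $\Mbar_{1,n}(r,d)\times_\fM\widetilde\fM$; see \cite{VZ1}
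and \cite{HL}.

\begin{definition} \label{align}
Suppose that the core has degree $0$. A component outside the core is
\emph{active} if it, or a component beyond it, has positive degree. An
\emph{alignment} consists of disjoint non-empty sets $I_1,\dots,I_h$ of
active components, called levels, and non-zero vectors $\tau_v\in T_v$,
$v\in I_j$, given up to a common scalar on each level, such that
\begin{enumerate}
\item the parent of a component in $I_j$ lies in the core or in an earlier
level;
\item $I_h$ contains a component of positive degree, and no other level does.
\end{enumerate}
\end{definition}

The following description is in substance due to Vakil and Zinger \cite{VZ2};
for its formulation in terms of levels, see \cite{RSW,HN,KS1}. We need the
exact form of the linear relation, and the treatment of marked points varies
in the literature, so we give a proof, using the local equations of Hu and Li
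\cite{HL}.

\begin{proposition} \label{points}
The stack $\Mt_{1,n}(r,d)$ is smooth and proper over $\Z[1/d!]$. Its fibre
over a stable map $f$ which does not contract the core is a point. If $f$
contracts the core, the points of the fibre are the alignments such that
\begin{equation} \label{relation}
\sum_{v\in I_h} df(\tau_v) = 0 .
\end{equation}
\end{proposition}

\begin{proof}
We work on a versal deformation of a curve whose core has degree $0$. Let
$z_v$ be the coordinate which smooths the root of $v$, and let $\zeta_v$ be
the product of these coordinates along the path from the core to $v$.

A \emph{cut} is a set $S$ of active components which meets each path from the
core to a component of positive degree exactly once. Its size is $|S|$ plus
the number of marked points not lying on or beyond a member of $S$. The local
branches of $\Theta_m$ are the loci $\{z_v=0\mid v\in S\}$, where $S$ is a
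cut of size $m$. The active components adjacent to the core form a cut $S_1$.
By stability, every other cut has greater size, so $S_1$ is blown up first.

In the chart of this blow-up indexed by $v_1\in S_1$, the other coordinates
$z_v$, $v\in S_1$, are replaced by $z_v/z_{v_1}$. The proper transforms of
the branches with $v_1\in S$ miss this chart, and the others are given by the
same equations in the new coordinates. If $v_1$ has positive degree, no
branches remain. Otherwise, they correspond to the cuts of the curve in which
$v_1$ has been absorbed into the core, and we repeat the argument.

Thus $\widetilde\fM$ has charts indexed by sequences $v_1,\dots,v_k$ of
distinct active components, each having its parent in the core or earlier in
the sequence, with $v_k$ the only one of positive degree. Writing
$\zeta_{v_0}=1$, the new coordinates are
\begin{equation} \label{chart}
\zeta_{v_i}/\zeta_{v_{i-1}} \quad (1\le i\le k) \qquad\text{and}\qquad
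\zeta_w/\zeta_{v_k} ,
\end{equation}
where $w$ runs over the remaining active components whose parent lies in the
core or among $v_1,\dots,v_{k-1}$. At a point over the origin, discard those
$w$ for which $\zeta_w/\zeta_{v_k}=0$. Among the $v_i$ and the surviving $w$,
put two components on the same level when the ratio of their monomials
$\zeta$ is a unit. The equations $z_v=0$ become condition (1) of Definition
\ref{align}. The point lies in every chart compatible with its levels, and it
is determined by the levels and by the ratios within each level, which may
take any non-zero values.

We now interpret these ratios. Let $\omega$ generate the Hodge bundle, and
let $\mathcal{T}_v$ be the divisor in the universal curve, lying over
$z_v=0$, swept out by the rational subcurve beyond the root of $v$. The
section $\omega$ of the relative dualizing sheaf vanishes on each
$\mathcal{T}_v$. The twist of this sheaf by $-\sum_v\mathcal{T}_v$ has degree
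$0$ on every component of the central fibre, and $\omega$ is non-zero on the
core. Hence the divisor of $\omega$ is exactly $\sum_v\mathcal{T}_v$. It
follows that $\omega/\zeta_v$ restricts on $v$ to a differential with a
double pole at the root, and no other zero or pole. If $w$ is a fixed member
of a level, define $\tau_v\in T_v$, for $v$ on that level, by the residue at
the root
$$
\res( g\,\omega/\zeta_w ) = dg(\tau_v) .
$$
Up to a common scalar, these vectors are independent of all choices. This
identifies the points of the fibre of $\widetilde\fM\to\fM$ with the
alignments.

Finally, let $f$ be a stable map. Since $d!$ is invertible, a general
hyperplane pulls back to a reduced divisor $D$ in the smooth locus of the
curve. Taking this hyperplane to be at infinity, we may describe nearby maps
by a pair $(C,D)$ and functions $g_1,\dots,g_r\in H^0(C,\CO(D))$. The stack
of pairs $(C,D)$ is smooth over $\fM$. Each $g_i$ is determined up to a
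constant by its polar parts, which by Serre duality are subject to the single
equation
$$
\sum_{s\in D} \res_s(g_i\omega) = 0 .
$$
If $D$ meets the core, this is a nowhere vanishing linear form in the polar
parts. Then $\Mbar_{1,n}(r,d)$ is smooth over $\fM$ at $f$, and no blow-up
takes place. Otherwise, on the chart \eqref{chart}, it is $\zeta_{v_k}$ times
the nowhere vanishing linear form $\sum_s\res_s(g_i\omega/\zeta_{v_k})$. The
vanishing of the latter forms defines a stack smooth over $\widetilde\fM$,
which is therefore the closure of $\CM_{1,n}(r,d)$. At the point given by an
alignment, only the components in $I_h$ contribute to these forms, and the
residue theorem on each of them turns the equations into \eqref{relation}.
Properness follows from that of $\Mbar_{1,n}(r,d)$.
\end{proof}

This description is canonical, so it applies to points over $\F_q$ as well as
to geometric points.

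\section{The sum over cores}

Let $\bc$ be the series which counts stable maps of genus $1$, of any degree,
whose source equals its core. Introduce a variable $\alpha$, with
$\psi_k(\alpha)=\alpha^k$, and put
$$
\sH = \alpha+\LL/\alpha , \qquad \sE = 1-\sH+\LL , \qquad
\sum_{j=0}^\infty \sV_jt^j = \frac{1}{1-\sH t+\LL t^2} .
$$
Thus $\sV_j$ is a monic polynomial of degree $j$ in $\sH$. Define a
$\Q(\LL)$-linear operation on polynomials in $\sH$ by
$$
\int \sV_j = \begin{cases} \LL , & j=0 , \\ 0 , & \text{$j$ odd} , \\
-\sS_{j+2}-1 , & \text{$j>0$ even} . \end{cases}
$$
By the Eichler--Shimura theorem \cite{Deligne}, the trace of Frobenius on
$\int f$ is the sum of $f/|\Aut(E)|$ over the elliptic curves $E/\F_q$, where
$\alpha$ is evaluated at an eigenvalue of Frobenius on $H^1(E)$.

We also need $\sP_2=\psi_2(\sP)$, and the series
\begin{align*}
\nu &= \frac{1-\LL t}{1-t} , &
\kappa_0 &= \frac{\nu(1+p_1)^{\LL-1}-1}{\LL-1} , &
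\kappa_1 &= \frac{\mu(1+p_1)^{\LL-1}-1}{\LL-1} , \\
\theta &= \frac{(1-\LL t)(1+p_1)^{\LL+1}}{(1+t)(1+p_2)} , &
\eta &= \frac{\LL+\theta}{\LL+1} , &
\epsilon &= \frac{t\,\theta}{1-\LL^{r+1}t} .
\end{align*}

\begin{proposition} \label{cores}
\begin{align*}
\bc &= \sP \int \biggl( \frac{(1+p_1)^\sE-1}{\sE} +
\frac{(\LL^{r+1}-\LL)\,t^2\,(1+p_1)^\sE}{(1-\LL^{r+1}t)(1-\sH t+\LL t^2)}
\biggr) \\
&\quad - \frac12 \sum_{k=1}^\infty \frac{\varphi(k)}{k} \Bigl(
\log(1-\psi_k(\kappa_1)) + (\sP-1)\log(1-\psi_k(\kappa_0)) \Bigr) \\
&\quad + \frac14 \biggl(
\frac{(\sP\eta+\sP_2\epsilon)^2}{\sP_2(1-\psi_2(\kappa_1))}
+ \frac{\sP(\sP_2-\sP)\eta^2}{\sP_2(1-\psi_2(\kappa_0))} - \sP \biggr) ,
\end{align*}
where $\varphi$ is the totient function.
\end{proposition}

\begin{remark}
The first line counts smooth curves; this count is due to Getzler
\cite{resolving} in degree $0$, and to Kannan and Song \cite{KS3} in positive
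degree. At $t=0$, the other two lines give $\sP$ times the sum over necklaces
which occurs in Getzler's semi-classical approximation \cite{semi}. Their
division into rotations and reflections follows Petersen \cite{Petersen}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{cores}]
A smooth curve of genus $1$ over $\F_q$ has $\sE>0$ rational points, so
summation over these curves is the operation $f\mapsto\int f/\sE$. A line
bundle with a non-zero $(r+1)$-tuple of sections is the same thing as a map
to $\PP^r$ together with an effective divisor. By Riemann--Roch, maps are
therefore counted by
$$
\frac{\sP+\sE\sum_{e>0}[(r+1)e]\,t^e}{\Exp(\sE t)} = \sP \biggl( 1 +
\frac{(\LL^{r+1}-\LL)\,\sE\,t^2}{(1-\LL^{r+1}t)(1-\sH t+\LL t^2)} \biggr) .
$$
Multiplying by $(1+p_1)^\sE$, and removing the unmarked constant maps, we
obtain the first line.

Next, consider a component $\PP^1$ of a necklace, with nodes $\infty$ and $0$
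sent to points $x$ and $x'$ of $\PP^r(\F_q)$. Fix a vector spanning $x$.
There are $(q-1)q^{(r+1)(e-1)}$ vector-valued polynomials of degree $e>0$
with this leading coefficient whose constant term spans $x'$. For $e=0$,
there is one if $x=x'$, and none otherwise. Common factors are removed by
dividing by the zeta function $\nu^{-1}$ of $\Gm$. We then add marked points,
discard the unstable case, and divide by $\Gm$. The resulting counts form the
matrix
$$
K_1 = \frac{1}{q-1} \biggl( \nu(1+p_1)^{\LL-1}
\Bigl( 1+\frac{(q-1)t}{1-q^{r+1}t}\,J \Bigr) - 1 \biggr) ,
$$
where $J$ has all of its entries equal to $1$. This matrix acts by $\kappa_1$
on the constant functions on $\PP^r(\F_q)$, and by $\kappa_0$ on the
functions with sum zero. The corresponding matrix $K_k$ for components over
$\F_{q^k}$ has eigenvalues $\psi_k(\kappa_1)$ and $\psi_k(\kappa_0)$.

The stack of maps from necklaces with $m$ components is the quotient, by the
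dihedral group of order $2m$, of the stack in which the necklace is oriented
and its components are numbered cyclically. Its count is the average over
this group of the counts of the twisted forms of the latter stack.

If $m=jk$, there are $\varphi(k)$ rotations of order $k$. A point twisted by
one of them is a chain of $j$ components over $\F_{q^k}$, leading from a
point $x$ to $\gamma(x)$, where $\gamma$ is a certain generator of
$\operatorname{Gal}(\F_{q^k}/\F_q)$. Since $\gamma$ has $\sP$ fixed points on
$\PP^r(\F_{q^k})$, the count is
$$
\Tr(\gamma K_k^j) = \psi_k(\kappa_1)^j+(\sP-1)\psi_k(\kappa_0)^j .
$$
Summing with weights $\varphi(k)/2jk$ gives the second line.

Call the components and nodes of a necklace its places. Each reflection fixes
two places, and each place is fixed by one reflection. The contribution of
the reflections is thus one quarter of the sum of two twisted counts, one for
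the reflection fixing a given node, and one for that fixing a given
component. A twisted point consists of two fixed places, joined by a chain of
$j\ge0$ components over $\F_{q^2}$.

We regard the count for a fixed place as a function of the point
$x\in\PP^r(\F_{q^2})$ at which it meets the chain. For a node, this is the
characteristic function $\delta$ of $\PP^r(\F_q)$. A fixed component is a
projective line over $\F_q$ with an ordered pair of conjugate points. Its
automorphism group is a torus with $q+1$ points, and the complement of the
pair has zeta function $(1+t)/(1-qt)$. Up to scalars, the number of sections
of $\CO(e)^{r+1}$ whose value at the first point spans $x$ is $\delta(x)$ if
$e=0$, and $(q+1)q^{(r+1)(e-1)}$ if $e>0$. The two kinds of fixed place
together contribute
$$
u = \delta + \frac{1}{q+1} \biggl( \theta \Bigl( \delta +
\frac{(q+1)t}{1-q^{r+1}t} \Bigr) - \delta \biggr) = \eta\,\delta+\epsilon .
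$$
The reflections therefore contribute $\frac14\bigl(\langle
u,(1-K_2)^{-1}u\rangle-\sP\bigr)$, where we have subtracted the term in which
two nodes are joined by an empty chain. Decomposing $u$ into a constant and a
function with sum zero gives the third line.
\end{proof}

Put $\bc_0=\sP^{-1}\bc|_{t=0}$. This series counts the stable curves of genus
$1$ which equal their cores.

\section{The $\Sn_n$-equivariant Serre characteristic of $\Mt_{1,n}(r,d)$}

Introduce a second set of power sums $y_k$, with $\psi_k(y_j)=y_{jk}$, and
write $f(g)$ for the result of substituting $\psi_k(g)$ for $y_k$ in $f$. Let
$$
\Phi = \frac{(1+\bb_0+y_1)^\LL-(1+\bb_0)^\LL}{\LL} .
$$
Since $\Phi$ equals $y_1$ plus terms of higher degree, the operation
$f\mapsto f(\Phi)-f$ raises the total degree. There is thus a unique series
$\bw$ such that
\begin{equation} \label{w}
\bw = \bc_0\circ(\bb_0+y_1) - \bc_0\circ\bb_0 + \frac{\bw(\Phi)-\bw}{\LL-1} .
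\end{equation}
We can now state our main result.

\begin{theorem} \label{main}
\begin{multline*}
\sum_{n=0}^\infty \sum_{d=1}^\infty t^d\,
\Serre^{\Sn_n}\bigl(\Mt_{1,n}(r,d)\bigr) = (\bc-\sP\bc_0)\circ\bb \\
+ \frac{\sP}{\LL-1} \Bigl( \LL^{-r}\,\bw(\ba_\mu) +
(1-\LL^{-r})\,\bw(\ba_{1-\LL t}) - \bw(\ba_1) \Bigr) .
\end{multline*}
\end{theorem}

\begin{remark}
Equations \eqref{b} and \eqref{w} give any coefficient of the right-hand side
in finitely many steps. One may also solve \eqref{w} in terms of the iterates
$\Phi^a$ of $\Phi$:
\begin{equation} \label{iterate}
\bw(g) = (\LL-1) \sum_{a=0}^\infty \LL^{-a-1}
\Bigl( \bc_0\circ\bigl(\bb_0+\Phi^a(g)\bigr) - \bc_0\circ\bb_0 \Bigr) .
\end{equation}
Substitution of $\Phi$ is unipotent modulo terms of any given degree, so each
coefficient of the expression in parentheses is a polynomial in $a$. The sum
therefore converges as a Laurent series in $\LL^{-1}$.
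\end{remark}

The proof rests on an interpretation of $\bw$. Consider a stable curve of
genus $1$ with two kinds of points: marked points, recorded by the $p_k$, and
a non-empty set of \emph{legs}, recorded by the $y_k$. Call a component
outside the core active if there is a leg on it or beyond it. An \emph{inner
curve} is such a curve, together with a distribution of all its active
components into levels satisfying condition (1) of Definition \ref{align},
and non-zero vectors $\tau_v$ given up to a common scalar on each level.

\begin{lemma} \label{inner}
The series $\bw$ counts inner curves.
\end{lemma}

\begin{proof}
An inner curve with no levels is a core to which legs, marked points and
rational subcurves without legs have been attached. These are counted by the
first two terms of \eqref{w}.

Otherwise, replace each component of the last level, together with everything
beyond it, by a leg. The result is again an inner curve. As in the proof of
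Lemma \ref{branch}, a removed piece, with a non-zero tangent vector at its
root, is counted by $\Phi-y_1$. To reverse the construction, we substitute
such pieces for a non-empty set of legs, and divide by the simultaneous
scaling of their tangent vectors. This gives the last term of \eqref{w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We count the points described in Proposition \ref{points}. Those whose core
has positive degree are counted by $(\bc-\sP\bc_0)\circ\bb$.

Suppose that the core is contracted to $x$; there are $\sP$ choices for this
point. The core, the levels $I_1,\dots,I_{h-1}$, and the inactive subcurves
attached to them form an inner curve. At its legs are attached branches $f_i$
of positive degree. The level $I_h$ consists of some of the components
containing the roots of these branches; put $\tau_i=0$ for the remaining
branches. The last level and its vectors are then equivalent to a tuple
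$(\tau_i)$, taken up to a common scalar, with two properties:
\begin{enumerate}
\item $\sum_idf_i(\tau_i)=0$;
\item for some $i$, we have $\tau_i\ne0$, and $f_i$ does not contract the
component containing its root.
\end{enumerate}

The characteristic function of the first condition is
$$
q^{-r} \sum_{\xi\in T^*_x\PP^r} \chi\Bigl( \sum_i \xi(df_i(\tau_i)) \Bigr) .
$$
For fixed $\xi$, the summand is a product over the closed points of the set
of legs. The factor at a closed point of degree $k$ is the weight of Lemma
\ref{branch} for the non-trivial character $\chi\circ\Tr$ of $\F_{q^k}$.
Summing over the pair $(f_i,\tau_i)$ at this point gives $\psi_k(\ba_\mu)$ if
$\xi=0$, and $\psi_k(\ba_{1-\LL t})$ for the other $q^r-1$ values of $\xi$.
By Lemma \ref{inner}, the data satisfying the first condition are counted by
$$
\LL^{-r}\,\bw(\ba_\mu) + (1-\LL^{-r})\,\bw(\ba_{1-\LL t}) .
$$
Data which violate the second condition automatically satisfy the first, and
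they are counted by $\bw(\ba_1)$. We subtract these, and divide by $\LL-1$ to
account for the common scalar.
\end{proof}

The same argument applies to the smooth space $\mathcal{VZ}_{1,n}(r,d)$ of
radially aligned maps of Ranganathan, Santos-Parker and Wise \cite{RSW}.
There, all components outside the core are arranged in levels. If the core is
contracted, \eqref{relation} is imposed on the first level containing a
component of positive degree. Let $\mathbf{k}$ be the right-hand side of
Theorem \ref{main}, with $\bb$ replaced by $p_1$ and $\bb_0$ by $0$
throughout, including in the definitions of $\ba_g$, $\Phi$ and $\bw$.

\begin{proposition}
The series $\mathbf{v}=\sum_{n\ge0,d\ge1}t^d\,
\Serre^{\Sn_n}(\mathcal{VZ}_{1,n}(r,d))$ is the unique solution of
$$
\LL\,\mathbf{v} - \mathbf{v}\circ\frac{\mu(1+p_1)^\LL-1}{\LL}
= (\LL-1)\,\mathbf{k} .
$$
\end{proposition}

\begin{proof}
Treat the marked points as legs. In Lemma \ref{branch}, allow only
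irreducible branches, of any degree, and let a marked point take the place of
the pairs with $\tau=0$. The proof of Theorem \ref{main} now shows that
$\mathbf{k}$ counts the maps which consist of a core of positive degree, or
whose last level is the one on which \eqref{relation} is imposed. Further
levels are added as in Lemma \ref{inner}, except that their components may
have any degree; this gives the equation. Uniqueness follows by induction, on
giving $t$ weight $2$ and $p_k$ weight $k$.
\end{proof}

Similarly, $\mathbf{k}\circ\bb$ counts the variant of Definition \ref{align}
in which inactive components may belong to levels, as in \cite{Song}. There
are no inactive components when $n\le1$.

\begin{example}
When the $p_k$ are set to zero, the first terms of $\bw$ are the following
symmetric functions in the second set of variables.
$$\begin{tabular}{|C|L|} \hline
\text{degree} & \bw \\ \hline
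1 & (\LL+1)s_1 \\[3pt]
2 & (\LL+1)^2s_2 \\[3pt]
3 & (\LL+1)^3s_3+\LL(\LL+1)s_{21} \\[3pt]
4 & (\LL^4+5\LL^3+9\LL^2+5\LL+1)s_4+2\LL(\LL+1)^2(s_{31}+s_{2^2}) \\[2pt] \hline
\end{tabular}$$
For plane cubics, where $(n,r,d)=(0,2,3)$, the two summands of Theorem
\ref{main} contribute
\begin{gather*}
\LL^9+3\LL^8+6\LL^7+8\LL^6+5\LL^5-3\LL^3-3\LL^2-\LL , \\
3\LL^8+16\LL^7+42\LL^6+68\LL^5+73\LL^4+53\LL^3+25\LL^2+7\LL+1 .
\end{gather*}
Their sum is palindromic, as Poincar\'e duality requires. Since duality was
not used in the count, this provides a check on each of the examples below.
$$\begin{tabular}{|C|C|L|L|} \hline
r & d & \text{even Betti numbers of $\Mt_{1,0}(r,d)$} & \text{total} \\ \hline
1 & 2 & 1,3,5,3,1 & 13 \\[3pt]
1 & 3 & 1,5,14,19,14,5,1 & 59 \\[3pt]
1 & 4 & 1,8,35,76,100,76,35,8,1 & 340 \\[3pt]
2 & 3 & 1,6,22,50,73,73,50,22,6,1 & 304 \\[3pt]
2 & 4 & 1,9,48,156,349,553,645,553,349,156,48,9,1 & 2877 \\[3pt]
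3 & 3 & 1,6,23,58,107,151,170,151,107,58,23,6,1 & 862 \\[3pt]
3 & 4 & 1,9,49,169,434,858,1375,1805,1979,1805,\dots,9,1 & 11379 \\[2pt] \hline
\end{tabular}$$
With marked points, we find
\begin{align*}
\Serre^{\Sn_1}\bigl(\Mt_{1,1}(1,2)\bigr) &=
(\LL^5+6\LL^4+14\LL^3+14\LL^2+6\LL+1)s_1 , \\
\Serre^{\Sn_2}\bigl(\Mt_{1,2}(1,2)\bigr) &=
(\LL^6+10\LL^5+35\LL^4+51\LL^3+35\LL^2+10\LL+1)s_2 \\
&\quad + (3\LL^5+13\LL^4+21\LL^3+13\LL^2+3\LL)s_{1^2} .
\end{align*}
\end{example}

\section{The odd cohomology of $\Mt_{1,n}(r,d)$}

By Theorem \ref{main}, the Serre characteristic of $\Mt_{1,n}(r,d)$ is a
linear combination of the classes $\LL^j$ and $\LL^j\sS_k$. By purity, the
former account for the even cohomology, and the latter for the odd
cohomology. We say that $\sS_k$ \emph{occurs} if the coefficient of some
$\LL^j\sS_k$ is non-zero. The theorem stated at the beginning of the paper
follows from the next result, whose inequalities are weakest for $k=12$.

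\begin{theorem} \label{odd}
Let $r\ge2$ and $d\ge2$, and suppose that $\sS_k\ne0$. Then $\sS_k$ occurs in
the cohomology of $\Mt_{1,n}(r,d)$ if and only if
$$
n+d\ge k \quad\text{and}\quad 2n+d+r\ge2k-2 .
$$
\end{theorem}

We use two gradings. In both, $t$ has weight $1$; the power sum $p_i$ has
weight $i$ in the first and $2i$ in the second.

\begin{lemma} \label{degree}
Let $z$ be a series without constant term, with coefficients in $\Q(\LL)$.
For the first grading, put $w=j$. For the second, put $w=2j-r$, and suppose
that the part of $z$ of weight $1$ is $t$ times a sum of at most $r$ powers
of $\LL$. Then the terms of $\Exp(\sE z)$ of weight less than $w$ have degree
less than $j$ in $\sH$. In weight $w$, the degree is at most $j$, and the
coefficient of $\sH^j$ is the part of $(-1)^je_j\circ z$ of weight $w$.
\end{lemma}

\begin{proof}
We have
$$
\Exp(\sE z) = \Exp\bigl((1+\LL)z\bigr) \sum_{i,i'\ge0}
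(-\alpha)^i(-\LL/\alpha)^{i'} (e_i\circ z)(e_{i'}\circ z) .
$$
The degree and leading coefficient in $\sH$ are the same as those in
$\alpha$. It thus suffices to show that $e_i\circ z$ begins in weight at
least $i$ in the first grading, and at least $2i-r$ in the second. The former
is clear. For the latter, write $z=z_1+z'$, where $z_1$ is the part of weight
$1$. Then $e_i\circ z=\sum_a(e_a\circ z_1)(e_{i-a}\circ z')$, and
$e_a\circ z_1=0$ for $a>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
We first show that the inequalities are necessary. Theorem \ref{main} is
linear in $\bc$, and cusp forms enter only through the integral in
Proposition \ref{cores}. Replace $\bc$ by $\sP$ times the integrand. If the
part of the resulting series of degree $n$ in the power sums and $d$ in $t$
has degree less than $k-2$ in $\sH$, then $\sS_k$ does not occur.

By \eqref{b}, the linear part of $\bb$ is $p_1+[r]t$. The first summand of
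Theorem \ref{main} becomes $t^2\Exp(\sE z)$ times a power series independent
of $\sH$, where
$$
z = \Log(1+\bb)-t = p_1+\LL[r-1]t+\cdots .
$$
By Lemma \ref{degree} with $j=k-2$, its degree in $\sH$ is less than $k-2$ if
either inequality fails.

By \eqref{iterate}, the second summand becomes, in positive degree in $t$, a
linear combination of the series
$$
\Exp(\sE z)/\sE , \qquad z = \Log\bigl( 1+\bb_0+\Phi^a(\ba_g) \bigr) .
$$
The linear part of $z$ is $p_1+ct$, where $c$ equals $\LL[r]$, $\LL[r-1]$ or
$[r]$, according as $g$ equals $\mu$, $1-\LL t$ or $1$. Division by $\sE$
lowers the degree in $\sH$ by one. Lemma \ref{degree} with $j=k-1$ therefore
gives the required bound if $2n+d+r<2k-2$, or if $n+d<k-1$. If $n+d=k-1$, it
shows that the degree is at most $k-2$, and that the coefficient of
$\sH^{k-2}$ is a multiple of
\begin{equation} \label{cancel}
\LL^{-r}\,e_d\circ(\LL[r]) + (1-\LL^{-r})\,e_d\circ(\LL[r-1]) - e_d\circ[r] .
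\end{equation}
Put $\varepsilon_i=e_i\circ(\LL[r-1])$. Since $\LL[r]=\LL[r-1]+\LL^r$ and
$[r]=\LL[r-1]+1$, this expression equals
$$
\LL^{-r}(\varepsilon_d+\LL^r\varepsilon_{d-1}) + (1-\LL^{-r})\varepsilon_d
- (\varepsilon_d+\varepsilon_{d-1}) = 0 .
$$

For sufficiency, we use the action of the diagonal torus of $\PP^r$. Let $F$
be open and closed in the fixed locus of the coarse space of
$\Mt_{1,n}(r,d)$. For a general one-parameter subgroup, restriction to the
fixed locus is a Galois-equivariant isomorphism on equivariant cohomology in
large degrees. Hence every constituent of the cohomology of $F$ appears, up
to Tate twist, in that of $\Mt_{1,n}(r,d)$. The constituents of $\sS_k$ are
distinguished from twists of $1$ and of the other $\sS_{k'}$ by their
Hodge--Tate weights. It is thus enough to find $F$ in which $\sS_k$ occurs.

Let $x=[1:0:\dots:0]$. A \emph{cover of type} $(i,e)$ is the rational cover
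of degree $e$ of the $i$th coordinate line through $x$, totally ramified over
its two fixed points. The weights of the torus on the tangent lines to these
covers over $x$ are non-zero, and differ for different types. Choose $m$
types, with repetitions allowed, of total degree $d$. We require that one of
them, which we call special, has the form $(1,e)$ with $e\ge2$, and is not
repeated. Consider the maps formed by attaching covers of these types to a
curve of genus $1$ which is contracted to $x$ and carries all the marked
points. They form a component $F_0$ of the fixed locus of $\Mbar_{1,n}(r,d)$
\cite{GrP}.

Let $F$ consist of the alignments over $F_0$ whose last level contains only
the special cover, and whose earlier levels contain all the active contracted
components. These satisfy \eqref{relation}, because $e\ge2$. The locus $F$
meets a chart \eqref{chart} only if $v_k$ is the special cover and the
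preceding $v_i$ exhaust the active contracted components. In such a chart, it
is cut out over $F_0$ by the coordinates $\zeta_{v_k}/\zeta_{v_{k-1}}$ and
$\zeta_w/\zeta_{v_k}$. These are precisely the coordinates of non-zero
weight. Hence $F$ is open and closed in the fixed locus. Its points are the
inner curves with covers of the chosen types attached at their legs.

Put $s=k-1-n$. Our hypotheses say that $d\ge\max(2,s+1,2s-r)$. In each of the
following cases, the special cover takes up the degree not used by the other
covers, and this inequality ensures that $e\ge2$.

If $s\le r+1$, take $\max(s-1,0)$ distinct lines besides the special cover.
If $s=r+2$, take all $r$ lines and a cover of type $(2,2)$. In both cases the
types are distinct and $n+m\ge k-1$. Thus $F$ maps onto $\Mbar_{1,n+m}$, and
hence onto $\Mbar_{1,k-1}$. The cohomology of the latter space contains
$\sS_k$ \cite{Deligne,resolving}, and injects into that of $F$.

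If $s\ge r+3$, put $j=s-r-1\ge2$. Take $r+2j$ lines, and let $F$ be the union
of the above loci over all ways of distributing them among the $r$ types.
Introduce a variable $u$ of weight $2$, with $\psi_i(u)=u^i$, to record the
special cover. The covers of a given type $(i,e)$ form the classifying stack
of the $e$th roots of unity, whose count is $1$. By Lemma \ref{inner},
$\Serre^{\Sn_n}(F)$ is the part of degree $n$ of the coefficient of
$t^{r+2j}u$ in $\bw(rt+u)$. In the second grading, this term has weight
$2(k-1)-r$. Writing $\rho=\binom{r+1}{2}$, so that $h_2\circ(rt)=\rho t^2$,
we have, modulo terms of weight at least $3$,
$$
\Log\bigl( 1+\bb_0+\Phi^a(rt+u) \bigr) \equiv
rt + p_1 + u + \bigl( a(\LL-1)-1 \bigr)\rho\,t^2 .
$$
We apply \eqref{iterate} and Lemma \ref{degree}. Before integration, our term
has degree at most $k-2$ in $\sH$. Since $k$ is even, the coefficient of
$\sV_{k-2}$ is $e_n$ times the coefficient of $X^j$ in
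\begin{align*}
(\LL-1) \sum_{a=0}^\infty \LL^{-a-1}
\frac{(1+\LL X)^{a\rho}}{(1+X)^{(a+1)\rho}}
&= \frac{\LL-1}{\LL(1+X)^\rho-(1+\LL X)^\rho} \\
&= \biggl( 1-\sum_{i=2}^\rho \binom{\rho}{i} \LL[i-1]\,X^i \biggr)^{-1} .
\end{align*}
As $\rho\ge3$, and every $j\ge2$ is a sum of twos and threes, this
coefficient is non-zero. Thus $\sS_k$ occurs in the cohomology of $F$.
\end{proof}

The proof that the inequalities are necessary applies also when $r=1$; we do
not claim that they are sufficient in that case.

\begin{remark}
Theorem \ref{odd} disagrees with an example in the introduction to
\cite{Song}, which asserts that $\Mt_{1,0}(r,11)$ has odd cohomology for
$r\ge11$. The relevant cancellation is \eqref{cancel}, and it may be checked
geometrically. The contribution to $\sS_{12}$ of a contracted core with
eleven lines attached is governed by the sign representation of $\Sn_{11}$ in
the cohomology of a smooth projective variety, that of eleven lines through
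$x$ together with a linear relation among their directions. At a torus-fixed
point of this variety, at least two of the lines coincide. Each fixed
component is a projective space preserved by a transposition, which acts
trivially on its cohomology. The sign representation is therefore absent.
\end{remark}

\end{document}
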